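\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm,enumerate,titlesec}
\titleformat{\section}{\center\Large\bfseries}{\thesection.}{0.3em}{}
\titleformat{\subsection}[runin]{\bfseries}{\thesubsection.}{0.3em}{}[.\ --]

\newtheorem{itheo}{Theorem}
\renewcommand{\theitheo}{\Alph{itheo}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Qcal}{\mathcal Q}
\newcommand{\Xcal}{\mathcal X}

\title{Heights of isogenous abelian varieties over a function field:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

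\begin{document}
\maketitle

\paragraph{Abstract --}
Griffon, Le Fourn and Pazuki have found sharp bounds for the change of the differential height of an abelian variety over a function field under an isogeny. We prove their theorem in full by comparing the kernel and the cokernel of the differential of an isogeny. The proof uses no positivity theorem for Hodge bundles, no quotient of a N\'eron model, and no comparison between the heights of an abelian variety and its dual. A separate short argument gives their parallelogram inequality.

\medskip
\noindent{\it 2020 Math. Subj. Classification:} 11G10, 11G50, 14G17, 14K02.

\section*{Introduction}

Let $K=k(C)$ be the function field of a smooth, projective and geometrically irreducible curve $C$ over a perfect field $k$. The \emph{differential height} $h(A)=\mathrm{h}_{\mathsf{diff}}(A/K)$ of an abelian variety $A$ over $K$ is the degree of the Hodge bundle of its N\'eron model. We wish to compare $h(A)$ and $h(B)$ when there is an isogeny $\phi:A\to B$. We write $\widehat\phi:B^\vee\to A^\vee$ for the dual isogeny.

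For semi-stable non-isotrivial elliptic curves, Griffon and Pazuki \cite{GP} showed that $h(B)/h(A)$ is the quotient of the inseparability degrees of $\phi$ and $\widehat\phi$. Griffon, Le Fourn and Pazuki \cite{GLP} then treated abelian varieties of any dimension. Their statement involves two notions in characteristic $p>0$. An \emph{FV-isogeny of type $(e,f)$} is a composite, in any order, of $e$ Frobenius isogenies, $f$ Verschiebung isogenies, and isogenies which are \emph{biseparable}, that is, separable with separable dual. The \emph{Frobenius height} $\delta_p(\phi)$ is the least $d\geq0$ such that the $d$-fold Frobenius kills the identity component of $\ker\phi$. The main theorem of \cite{GLP} reads as follows.

\begin{itheo}[Griffon--Le Fourn--Pazuki]\label{A}
Let $A$ and $B$ be abelian varieties over $K$, and let $\phi:A\to B$ be an isogeny.
\begin{enumerate}[\rm(1)]
\item If $\deg\phi$ is invertible in $K$, then $h(B)=h(A)$.
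\item Suppose that $\operatorname{char}K=p>0$ and that $A$ is semi-stable. If $\phi$ is an FV-isogeny of type $(e,f)$, then $h(B)=p^{e-f}\,h(A)$.
\item Suppose that $\operatorname{char}K=p>0$ and that $A$ is semi-stable and ordinary. Then
\[p^{-\delta_p(\widehat\phi)}\,h(A)\leq h(B)\leq p^{\delta_p(\phi)}\,h(A).\]
\end{enumerate}
\end{itheo}

Our purpose is to give a simpler proof. The difficulty lies in (3), and the only earlier proof we know of is that of \cite{GLP}. It forms the \emph{fppf} quotient of the N\'eron model of $A$ by a flat subgroup of the Frobenius kernel, and compares this quotient with a N\'eron model. It then computes the change of height from an exact sequence of Yuan \cite[Theorem 2.9]{Yuan}, and bounds the result on each side with R\"ossler's theorem that the Hodge bundle of an ordinary abelian variety is nef \cite[Theorem 1.2]{Ros}. Finally it reaches \'etale kernels through Moret-Bailly's equality $h(A^\vee)=h(A)$ \cite[IX, Lemme 2.4]{MB}.

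We need neither these quotients nor these three theorems. Factor $\phi$ as a purely inseparable isogeny $A\to A'$ followed by a separable isogeny $A'\to B$, and put $e=\delta_p(\phi)$, $f=\delta_p(\widehat\phi)$. For formal reasons, $A'$ lies in two chains of isogenies:
\[A\to A'\to A^{(p^e)}\quad\text{(purely inseparable)},\qquad
B^{(p^f)}\to A'\to B\quad\text{(separable)}.\]
It is easy to see that a Frobenius twist multiplies the height by $p$, and that a separable isogeny cannot raise it. So both bounds in (3) follow from one statement: \emph{a purely inseparable isogeny $\psi$ between ordinary semi-stable abelian varieties cannot lower the height}. To prove it we may assume that Frobenius factors through $\psi$. The height then changes by $\deg\ker d\psi-\deg\coker d\psi$. A count of ranks shows that $\coker d\psi$ has no torsion, and the differential of the isogeny $p\,\psi^{-1}$ embeds $\coker d\psi$ into $\ker d\psi$. This gives the sign.

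The new points are this embedding and the reduction of (3) to a single inequality. The other ingredients have precedents. The statements of Lemmas \ref{sep} and \ref{frob} and of Proposition \ref{insep} are in \cite[\S\S2.4, 4.3, 5.1]{GLP}, and we prove Lemma \ref{sep} in the same way. Our count of ranks is a numerical form of the exactness behind Yuan's sequence; compare \cite[\S3.4]{GLP}. The idea of drawing positivity from the differential of the Verschiebung is found in R\"ossler's work \cite{Ros}.

\medskip
We also give a short proof of the second theorem of \cite{GLP}, whose model over number fields is due to R\'emond \cite{Rem}. It plays no part in the proof of Theorem \ref{A}.

\begin{itheo}[Griffon--Le Fourn--Pazuki]\label{B}
Let $G$ and $H$ be finite subgroup schemes of an abelian variety $A$ over $K$, with $A$ semi-stable if $\operatorname{char}K>0$. Then
\[h(A/(G\cap H))+h(A/(G+H))\leq h(A/G)+h(A/H).\]
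Equality holds if the order of $G$ or of $H$ is invertible in $K$.
\end{itheo}

The proof in \cite{GLP} is a d\'evissage to three special cases. We replace it by one application of the conductor formula for a normalization.

\paragraph{Plan of the paper --}
Section \ref{s:prel} lists the textbook facts used for Theorem \ref{A}. Assertions (1) and (2) are proved in Section \ref{s:FV}. Section \ref{s:insep} deals with purely inseparable isogenies, and Section \ref{s:end} deduces (3). Theorem \ref{B} is proved in Section \ref{s:par}.

\paragraph{General notation --}
Abelian varieties and their homomorphisms are defined over $K$. Group schemes are commutative, and $G^\circ$ is the identity component of $G$. In characteristic $p$ we write $F$ for a relative Frobenius, $V$ for a Verschiebung, $F^d$ and $V^d$ for their iterates (the identity if $d=0$), and $X[F^d]$ for the kernel of $F^d$ on $X$.

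\numberwithin{equation}{section}
\section{Preliminaries on heights and isogenies}\label{s:prel}

\subsection{Lie algebras and heights}
For an abelian variety $A$, let $\Acal\to C$ be the \emph{identity component} of its N\'eron model. The vector bundle $L_A=\Lie(\Acal/C)$ has rank $\dim A$ and is dual to the Hodge bundle, so that
\[h(A)=-\deg L_A.\]
A homomorphism $\phi:A\to B$ extends uniquely to $\Acal\to\Bcal$, and thus has a differential $d\phi:L_A\to L_B$. This is compatible with composition, and $d[n]$ is multiplication by $n$.

One calls $A$ \emph{semi-stable} when all fibers of $\Acal$ are semi-abelian varieties. This property is invariant under isogeny \cite[\S7.3, Corollary 7]{BLR}. Any semi-abelian scheme over $C$ with generic fiber $A$ is canonically isomorphic to $\Acal$ \cite[\S7.4, Proposition 3]{BLR}.

The degree of vector bundles on $C$ is additive in exact sequences. Moreover,
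\begin{equation}\label{deg}
\deg\Ecal\leq\deg\Ecal'\quad\text{if there is a generically bijective map of vector bundles }\Ecal\to\Ecal',
\end{equation}
since the determinant of such a map is a nonzero section of $\det\Ecal'\otimes(\det\Ecal)^{-1}$.

\subsection{Isogenies}
An isogeny is \emph{separable} if its kernel is \'etale, or equivalently if its differential is generically bijective. It is \emph{purely inseparable} if its kernel is connected. If $\alpha$ and $\beta$ are isogenies with the same source and $\ker\alpha\subset\ker\beta$, then $\beta=\gamma\circ\alpha$ for an isogeny $\gamma$ with kernel $\ker\beta/\ker\alpha$. The kernel of $\widehat\alpha$ is the Cartier dual of $\ker\alpha$. See \cite[\S\S12, 15]{Mum}.

\subsection{Frobenius and Verschiebung}
In characteristic $p$, the Frobenius of a group scheme is functorial and commutes with base change. A finite group scheme over a field is connected if and only if some $F^d$ kills it. If $X$ is a smooth algebraic group of dimension $g$, then $X[F]$ has order $p^g$. More generally, a finite group scheme $G$ over a field which is killed by $F$ has order
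\begin{equation}\label{order}
|G|=p^{\dim\Lie G}.
\end{equation}
For these facts see \cite[II, \S7]{DG}.

The Verschiebung $V:A^{(p)}\to A$ of an abelian variety is dual to the Frobenius of $A^\vee$, and $V\circ F=[p]$. The variety $A$ is \emph{ordinary} if and only if $V$ is separable. Ordinarity is invariant under isogeny \cite[\S15]{Mum}.

\section{Separable isogenies and FV-isogenies}\label{s:FV}

\subsection{Separable isogenies}
Here the characteristic and the reduction are arbitrary.

\begin{lemm}\label{sep}
If $\sigma:A\to B$ is a separable isogeny, then $h(B)\leq h(A)$.
\end{lemm}
\begin{proof}
Apply \eqref{deg} to $d\sigma:L_A\to L_B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}\,(1)]
Let $n=\deg\phi$. As $n$ kills $\ker\phi$, we can write $[n]=\phi'\circ\phi$ with $\phi':B\to A$. Since $d\phi'\circ d\phi=n$ is invertible, both $\phi$ and $\phi'$ are separable. Apply Lemma \ref{sep} to each.
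\end{proof}

\subsection{Frobenius twists}
From here to the end of Section \ref{s:end}, $K$ has characteristic $p>0$.

\begin{lemm}\label{frob}
Let $A$ be semi-stable. Then $\Acal^{(p)}$ is the identity component of the N\'eron model of $A^{(p)}$, and $h(A^{(p)})=p\,h(A)$.
\end{lemm}
\begin{proof}
The group scheme $\Acal^{(p)}$ is the pullback of $\Acal$ by the absolute Frobenius $F_C$ of $C$. It is therefore semi-abelian with generic fiber $A^{(p)}$, which gives the first claim. It follows that $\det L_{A^{(p)}}\simeq F_C^*\det L_A\simeq(\det L_A)^{\otimes p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}\,(2)]
All abelian varieties isogenous to $A$ are semi-stable. By Lemma \ref{frob}, each Frobenius factor of $\phi$ multiplies the height by $p$, and each Verschiebung factor divides it by $p$. A biseparable factor has degree prime to $p$: otherwise its kernel would have a quotient $\mathbb Z/p\mathbb Z$ over $\overline K$, and the kernel of its dual would contain the non-reduced group $\mu_p$. By (1), such a factor preserves the height.
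\end{proof}

\section{Purely inseparable isogenies}\label{s:insep}

We start with a count of ranks, to be applied on each fiber over $C$.

\begin{lemm}\label{rank}
Let $X$ and $Y$ be smooth connected algebraic groups of dimension $g$ over a field of characteristic $p$. If $\alpha:X\to Y$ and $\beta:Y\to X^{(p)}$ are homomorphisms with $\beta\circ\alpha=F$, then
\[\rk d\alpha+\rk d\beta=g.\]
\end{lemm}
\begin{proof}
The group $\ker\alpha\subset X[F]$ is finite, so $\alpha$ is an isogeny and $\ker\beta\simeq X[F]/\ker\alpha$. Thus $\ker\alpha$ and $\ker\beta$ are killed by $F$, and the product of their orders is $p^g$. Their Lie algebras are $\ker d\alpha$ and $\ker d\beta$, so \eqref{order} gives $(g-\rk d\alpha)+(g-\rk d\beta)=g$.
\end{proof}

\begin{prop}\label{insep}
Let $\psi:A\to B$ be a purely inseparable isogeny, with $A$ semi-stable and ordinary. Then $h(A)\leq h(B)$.
\end{prop}
\begin{proof}
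The subgroups $G_i=\ker\psi\cap A[F^i]$ exhaust $\ker\psi$, and $F^i$ embeds $G_{i+1}/G_i$ into $A^{(p^i)}[F]$. Hence $\psi$ is a composite of isogenies $A/G_i\to A/G_{i+1}$, between semi-stable ordinary abelian varieties, whose kernels are killed by $F$. So we may assume that $F=\psi'\circ\psi$ for some isogeny $\psi':B\to A^{(p)}$. Let $g=\dim A$, and let $r$ be the generic rank of $d\psi:L_A\to L_B$.

By Lemma \ref{frob}, $\psi$ and $\psi'$ extend to homomorphisms $\Acal\to\Bcal\to\Acal^{(p)}$. Their composite is the Frobenius of $\Acal/C$, because this is so on the generic fiber. By Lemma \ref{rank}, the ranks of $d\psi$ and $d\psi'$ add up to $g$ at every point of $C$, closed or generic. Neither rank can go up under specialization, so both are constant, equal to $r$ and $g-r$ respectively. In particular $\coker d\psi$ is a vector bundle of rank $g-r$, and so is $\ker d\psi$.

Now consider $\rho=V\circ\psi':B\to A$. We have $\rho\circ\psi=[p]$. Hence $\psi\circ\rho\circ\psi=[p]\circ\psi$, and so $\psi\circ\rho=[p]$ too. Since $d[p]=0$, we get $d\rho\circ d\psi=0$ and $d\psi\circ d\rho=0$. Therefore $d\rho$ induces a map
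\[\coker d\psi\longrightarrow\ker d\psi.\]
As $A$ is ordinary, $dV$ is generically bijective, so $d\rho=dV\circ d\psi'$ has generic rank $g-r$. The displayed map is thus generically bijective. By additivity of the degree and \eqref{deg},
\[h(B)-h(A)=\deg L_A-\deg L_B=\deg\ker d\psi-\deg\coker d\psi\geq0.\qedhere\]
\end{proof}

\section{End of the proof of Theorem \ref{A}}\label{s:end}

It remains to prove (3). Let $A$ be semi-stable and ordinary; the same then holds for every abelian variety isogenous to $A$. Put $e=\delta_p(\phi)$, $f=\delta_p(\widehat\phi)$ and $A'=A/(\ker\phi)^\circ$. Then $\phi=\sigma\circ\psi$, where $\psi:A\to A'$ is purely inseparable and $\sigma:A'\to B$ is separable.

\subsection{The upper bound}
By definition of $e$ we have $\ker\psi\subset A[F^e]$. Hence there is an isogeny $A'\to A^{(p^e)}$ with connected kernel $A[F^e]/\ker\psi$. Lemma \ref{sep}, Proposition \ref{insep} and Lemma \ref{frob} give, in this order,
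\begin{equation}\label{upper}
h(B)\leq h(A')\leq h(A^{(p^e)})=p^e\,h(A).
\end{equation}

\subsection{The lower bound}
Let $m$ be the prime-to-$p$ part of $\deg\sigma$. Since $\ker\sigma$ is \'etale, its Cartier dual $\ker\widehat\sigma$ is, over $\overline K$, a product of groups $\mu_n$ with $n$ dividing $\deg\sigma$. So $[m]$ maps $\ker\widehat\sigma$ into its identity component. From $\widehat\phi=\widehat\psi\circ\widehat\sigma$ we get
\[(\ker\widehat\sigma)^\circ\subset(\ker\widehat\phi)^\circ\subset B^\vee[F^f].\]
Thus $F^f\circ[m]$ kills $\ker\widehat\sigma$, and factors through $\widehat\sigma$. Dualizing, we find an isogeny $\tau:B^{(p^f)}\to A'$ with
\[\sigma\circ\tau=[m]\circ V^f.\]
The right-hand side is separable because $B$ is ordinary, so $\tau$ is separable. Proposition \ref{insep}, Lemma \ref{sep} and Lemma \ref{frob} now give
\begin{equation}\label{lower}
h(A)\leq h(A')\leq h(B^{(p^f)})=p^f\,h(B).
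\end{equation}
Inequalities \eqref{upper} and \eqref{lower} prove (3), and Theorem \ref{A} follows.\qed

\begin{rema}
A reader willing to quote the equality $h(A^\vee)=h(A)$ of \cite{MB} can replace Section \ref{s:insep} by one sentence: in Proposition \ref{insep}, $\widehat\psi$ is a factor of an iterated Verschiebung, hence is separable, and Lemma \ref{sep} gives $h(A^\vee)\leq h(B^\vee)$. We have given the direct argument so that Theorem \ref{A} rests on Section \ref{s:prel} alone.
\end{rema}

\section{The parallelogram inequality}\label{s:par}

\subsection{Heights in an exact sequence}
We use two standard formulas for dualizing sheaves over $k$; see \cite[III, \S\S6--7]{Har} and \cite[\S2]{Reid}. Let $X$ be an integral closed subscheme of a smooth $k$-variety $P$, regularly embedded with normal bundle $N$. The \emph{adjunction formula} states that $\omega_X\simeq\omega_P|_X\otimes\det N$. If $\nu:\widetilde X\to X$ is the normalization and $\mathfrak c\subset\mathcal O_{\widetilde X}$ is the conductor ideal, the \emph{conductor formula} states that $\omega_{\widetilde X}\simeq\mathfrak c\cdot\nu^*\omega_X$. In particular $\omega_{\widetilde X}$ embeds into $\nu^*\omega_X$.

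\begin{prop}\label{exact}
If $0\to B\xrightarrow{\,i\,}A\xrightarrow{\,q\,}Q\to0$ is an exact sequence of semi-stable abelian varieties, then $h(B)+h(Q)\leq h(A)$.
\end{prop}
\begin{proof}
Write $\pi$ for every structure morphism to $C$, and put $\lambda_A=(\det L_A)^{-1}$. Then $\deg\lambda_A=h(A)$, and the smooth $k$-variety $\Acal$ has canonical bundle $\pi^*(\omega_C\otimes\lambda_A)$. The same applies to $B$ and $Q$.

Poincar\'e reducibility provides $n\geq1$ and homomorphisms $i':A\to B$, $q':Q\to A$ with $i'\circ i=[n]$ and $q\circ q'=[n]$. These identities extend over $C$, and $[n]$ is an isogeny on any semi-abelian variety. So $i:\Bcal\to\Acal$ is quasi-finite, and $q:\Acal\to\Qcal$ is surjective on each fiber. Then $q$ is flat on each fiber, hence flat.

The kernel $\Xcal$ of $q:\Acal\to\Qcal$ is thus flat over $C$. Its generic fiber is $B$, so it is integral. As a flat pullback of the zero section of $\Qcal$, it is regularly embedded in $\Acal$ with normal bundle $\pi^*L_Q$. By adjunction,
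\[\omega_{\Xcal}\simeq\pi^*(\omega_C\otimes\lambda_A\otimes\lambda_Q^{-1}).\]
The morphism $\Bcal\to\Xcal$ is separated, quasi-finite and birational, and $\Bcal$ is normal. By Zariski's main theorem, $\Bcal$ is an open subscheme of the normalization of $\Xcal$. The conductor formula therefore gives a nonzero map $\pi^*\lambda_B\to\pi^*(\lambda_A\otimes\lambda_Q^{-1})$ on $\Bcal$. This map vanishes nowhere on the generic fiber $B$, because regular functions on $B$ are constant. Its pullback by the zero section is then a nonzero map $\lambda_B\to\lambda_A\otimes\lambda_Q^{-1}$, and \eqref{deg} concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
Suppose first that one of the two orders, say that of $H$, is invertible in $K$. The isogenies $A/(G\cap H)\to A/H$ and $A/G\to A/(G+H)$ both have kernel isomorphic to $H/(G\cap H)$. They preserve the height by Theorem \ref{A}\,(1), which gives equality.

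Otherwise $K$ has positive characteristic and $A$ is semi-stable. Following a remark of R\'emond recorded in \cite[\S7.4]{GLP}, consider the exact sequence
\[0\longrightarrow A/(G\cap H)\longrightarrow A/G\times A/H\longrightarrow A/(G+H)\longrightarrow0\]
given by the diagonal and the difference. N\'eron models commute with products, so the middle term is semi-stable of height $h(A/G)+h(A/H)$. Proposition \ref{exact} gives the inequality.\qed

\end{document}
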